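# Completeness of the pp-wave Spectrum in the Decoupled Sectors of AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that pp-wave string states make up the entire low-lying spectrum of the nine decoupled sectors of planar $\mathcal N=4$ SYM that contain scalars, including $SU(2|3)$ and $SU(1,2|3)$, and of the full one-loop $PSU(2,2|4)$ chain. The key step is a new bound: a multiplet of length $L$ with $n$ magnons has one-loop energy at least a constant times $n/(L(n+L))$, for all $n$ and $L$. We then match energies and degeneracies for string levels up to order $\sqrt L$, with an explicit error. The matching holds at the finite filling fractions probed by Penrose limits with flat directions, and for arbitrarily large spins. In addition we prove that the Hagedorn temperature of each decoupled sector approaches its string value. Integrability is not used.

## 1 Introduction

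The AdS/CFT correspondence [1] predicts that single-trace operators of planar $\mathcal N=4$ super Yang-Mills (SYM) theory have the same spectrum as free type IIB strings on $\mathrm{AdS}_5\times S^5$. Penrose limits make this testable, since the string can then be solved exactly [2]. The test is sharpest in the decoupling limits of [3, 4], which retain a subsector of operators and only the one-loop dilatation operator $D_2$.

Grignani, Harmark, Marini and Orselli [5] found a Penrose limit with two flat directions, adapted to the $SU(2|3)$ and $SU(1,2|3)$ sectors. For all nine sectors with scalars they showed that the string spectrum reduces to the free magnon formula obtained in [4] from the Bethe equations. From this they inferred that the Hagedorn temperatures agree. Limits with up to four flat directions were later constructed in [6] and related to Spin Matrix theory. The Hagedorn temperature with chemical potentials has also been studied with the quantum spectral curve [7] and in strong coupling expansions [8].

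The gauge theory side of this comparison has remained incomplete. Expanding the Bethe equations at fixed magnon number produces states with the right energies, but it does not exclude other states. In a sector with derivatives a chain of fixed length has infinitely many multiplets, and all of them enter the thermal trace. Moreover, the flat direction limits describe operators with several charges of the order of the length, so degeneracies must be compared at such charges.

For the $SU(2)$ chain, Napiórkowski and Seiringer [9], building on [10], controlled the low-lying states and proved the free magnon formula for the free energy. They start by bounding the quadratic Casimir by a multiple of the Hamiltonian. No such inequality holds in a non-compact sector, because the two-site Casimir grows like $j^2$ and the Hamiltonian density only like $\log j$. Recent rigorous work on the non-compact chain, and on related random walks on unitary groups, concerns the spectral gap [11, 12, 13].

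In this paper we complete the comparison for all nine sectors and for the one-loop $PSU(2,2|4)$ chain. We prove:

- a lower bound on $D_2$ that holds for every multiplet (Theorem 1);
- equality of the low-lying gauge and string spectra, with multiplicities and an error bound (Theorem 2), also at finite filling (Section 4.3);
- the leading low-temperature pressure and the Hagedorn temperature (Theorem 3).

The limiting formulas are the ones predicted in [3, 4, 5]. What is new is the lower bound, the absence of any further states, and the uniformity in the charges. For $SU(2)$ the lower bound and the pressure are already in [9], the latter with a slightly better error. We work in the planar limit and do not claim that our error exponents are optimal.

The paper is organized as follows. In Section 2 we describe all the sectors by one oscillator chain. In Section 3 we derive the lower bound. In Section 4 we match the spectra, and in Section 5 we obtain the Hagedorn temperature. The representation theory is collected in Appendix A.

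## 2 The decoupled sectors and the string spectrum

In this section we set up the two spectra to be compared. Throughout, $C$ and $\kappa$ denote large and small positive constants that depend only on the sector, and $X\lesssim Y$ means $X\le CY$.

### 2.1 The spin chain

On each site $x=1,\dots,L$ we place oscillators $u_x^I$, with $A_0$ bosonic and $A_1$ fermionic components, and $v_x^{I'}$, with $B_0$ bosonic and $B_1$ fermionic components. The Hilbert space $\mathcal H_L$ consists of the states in which each site has equally many $u$ and $v$ quanta. We call this number $N_x$, and we call $n=\sum_xN_x$ the *magnon number*. An empty site is the scalar $Z$. This is the oscillator representation of [14].

Magnons of flavor $m=(I,I')$ are created by

$$K_{x,m}^\dagger=u_x^{I\dagger}v_x^{I'\dagger},\qquad K_m^\dagger=\sum_xK_{x,m}^\dagger . \tag{2.1}$$

There are $a=A_1B_1$ scalar flavors, $b=A_0B_0$ derivative flavors and $c=A_0B_1+A_1B_0$ fermionic flavors. They raise the bare dimension $D_0$ by $\delta_m=0$, $1$ and $\frac12$ respectively. The sectors are listed in Table 1, and the values of $a,b,c$ agree with [4, 5].

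| Sector | $(A_0,A_1)$ | $(B_0,B_1)$ | $(a,b,c)$ |
|---|---|---|---|
| $SU(2)$ | (0,1) | (0,1) | (1,0,0) |
| $SU(1,1)_b$ | (1,0) | (1,0) | (0,1,0) |
| $SU(1\vert 1)$ | (1,0) | (0,1) | (0,0,1) |
| $SU(1\vert 2)$ | (1,1) | (0,1) | (1,0,1) |
| $SU(2\vert 3)$ | (2,2) | (0,1) | (2,0,2) |
| $SU(1,1\vert 1)$ | (1,1) | (1,0) | (0,1,1) |
| $SU(1,1\vert 2)$ | (1,1) | (1,1) | (1,1,2) |
| $SU(1,2\vert 2)$ | (2,2) | (1,0) | (0,2,2) |
| $SU(1,2\vert 3)$ | (2,2) | (1,1) | (2,2,4) |
| $PSU(2,2\vert 4)$ | (2,2) | (2,2) | (4,4,8) |

*Table 1: Oscillator content of the nine sectors and of the full theory.*

The operators

$$E_{xy}=\sum_Iu_x^{I\dagger}u_y^I-\sum_{I'}v_y^{I'\dagger}v_x^{I'} \tag{2.2}$$

generate a group $U(L)$ that commutes with the symmetry algebra, and $\mathcal H_L$ is its zero weight space. Each pair of sites defines an $SU(2)$ subgroup. On $\mathcal H_L$ its Casimir is $\mathcal C_{xy}=E_{yx}E_{xy}=j_{xy}(j_{xy}+1)$, and the graded exchange of the two sites is $P_{xy}=(-1)^{j_{xy}}$.

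With $\lambda=g_{\rm YM}^2N/4\pi^2$, the one-loop anomalous dimension is $\lambda D_2$, where (see [14] and Appendix A)

$$D_2=H=\sum_zh_z,\qquad h_z=h(j_{z,z+1}),\qquad h(j)=\sum_{i=1}^j\frac1i . \tag{2.3}$$

Single-trace operators are the translation invariant states of the closed chain. We also use the open chain, which lacks the bond $(L,1)$.

Write $P_z=P_{z,z+1}$ and $s_z=N_z+N_{z+1}$, and let $\Pi_z$ project on $j_{z,z+1}=0$. Since $j_{z,z+1}\le s_z$, we have

$$\tfrac12(1-P_z)\le1-\Pi_z\le h_z\le s_z . \tag{2.4}$$

If $x$ and $y$ are joined by a walk of $r$ steps, then

$$1-P_{xy}\le2r\sum_{z\in{\rm walk}}h_z . \tag{2.5}$$

This is the one-dimensional moving particle lemma [16, 17]. It follows by induction, with $\tau=r-1$, from

$$1-P_{13}\le(1+\tau^{-1})(1-P_{12})+(1+\tau)(1-P_{23}).$$

The last inequality is immediate in the trivial and sign representations of $S_3$, and in the permutation representation it is the Cauchy-Schwarz inequality.

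We call a state *primary* if all $K_m$ annihilate it, and write $\mathcal P_n$ for the primaries with $n$ magnons. The $K_m^\dagger$ commute with $H$ and with translations. Acting on primaries, they generate $\mathcal H_L$.

### 2.2 The string spectrum

Let $\xi_{x,m}$ be free oscillators with the statistics and charges of $K_{x,m}$, and let $n_k$ count the quanta in mode $k$. Put

$$e=\frac12\sum_kp_k^2\,n_k,\qquad p_k=\frac{2\pi k}{L'} . \tag{2.6}$$

For the closed chain $L'=L$, $k\in\mathbb Z$, and we impose level matching, $\sum_kk\,n_k=0$. Then $\lambda e$ is the decoupled pp-wave spectrum of [5] with $J=L$. For $PSU(2,2|4)$ it is the order $\lambda$ term of the spectrum of [2]. For the open chain $L'=2L$, $k\ge0$, and the mode functions are proportional to $\cos p_k(x-\frac12)$.

We compare individual states only when $e\lesssim L^{-3/2}$. All their modes then exist on the lattice. Also $|\sum_k kn_k|<L$, so level matching is equivalent to translation invariance.

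## 3 A lower bound on the anomalous dimensions

In this section we show that a primary with many magnons cannot have small energy.

**Theorem 1.** *There is $\kappa_0>0$ such that, for all $L\ge2$ and all $n$, on the open and on the closed chain,*

$$H\ \ge\ \kappa_0\,\frac{n}{L(n+L)}\qquad\text{on }\mathcal P_n . \tag{3.1}$$

It suffices to treat the open chain. Let $\psi$ be a unit vector with $n\ge1$ magnons, and let $\mathcal E=\langle H\rangle$. We write $\psi^\pm_{xy}=\frac12(1\pm P_{xy})\psi$ and $\psi_z^\pm=\psi^\pm_{z,z+1}$. If a Hermitian operator $O$ anticommutes with $P_{xy}$, then

$$\langle O\rangle=2\,{\rm Re}\,\langle\psi^-_{xy}|O|\psi^+_{xy}\rangle . \tag{3.2}$$

### 3.1 Magnons do not cluster

Define

$$g(x,y)=\langle N_xN_y\rangle,\qquad G=\sum_x\max_{y\ne x}g(x,y),\qquad M=\sum_x\langle N_x(N_x-1)\rangle .$$

We claim that, whether or not $\psi$ is primary,

$$M+G\ \lesssim\ \frac{n^2}{L}+n^2\mathcal E+n^{3/2}\mathcal E^{1/2}. \tag{3.3}$$

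We first bound $M$ in terms of $G$. Let $\phi$ be $U(2)$ invariant on the bond $(z,z+1)$, with $s_z=s$. The operator $N_zN_{z+1}$ is a sum, over ordered pairs of $u$ quanta, of the projector on $|z\rangle\otimes|z+1\rangle$. The $U(2)$ average of this projector equals $\frac16$ on the triplet and $\frac12$ on the singlet. Hence

$$\langle\phi|N_zN_{z+1}|\phi\rangle\ge\tfrac16s(s-1)\|\phi\|^2 .$$

Apply this to $\phi=\Pi_z\psi=\psi-(1-\Pi_z)\psi$ in each eigenspace of $s_z$, and use $N_zN_{z+1}\le s_z^2/4$. We get

$$\langle s_z(s_z-1)\rangle\le12\,g(z,z+1)+4\langle s_z^2(1-\Pi_z)\rangle .$$

Summing over $z$ and using (2.4) gives

$$M\le12\,G+4n^2\mathcal E . \tag{3.4}$$

Next we bound $G$. For distinct $x,y,y'$, equation (3.2) gives

$$|g(x,y)-g(x,y')|\le2\,\|N_x^{1/2}\psi^-_{yy'}\|\;\|N_x^{1/2}(N_y+N_{y'})\psi\| . \tag{3.5}$$

Fix $x$ and list the other sites in order, so that consecutive ones are at distance at most two. The maximum of $g(x,\cdot)$ is at most its mean plus its total variation along this list. The mean is at most $n\langle N_x\rangle/(L-1)$. We sum over $x$ with the Cauchy-Schwarz inequality, use $\sum_xN_x=n$, and then use (2.5):

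$$G\le\frac{n^2}{L-1}+2n\sum_{0<y'-y\le2}\|\psi^-_{yy'}\|\,\|(N_y+N_{y'})\psi\|\ \lesssim\ \frac{n^2}{L}+n\sqrt{\mathcal E(n+M)} . \tag{3.6}$$

Insert this in (3.4) and absorb the term $n\sqrt{\mathcal EM}$ by Young's inequality. This proves (3.3). In particular

$$\sum_z\|s_z\psi\|^2\ \lesssim\ n+M\ \lesssim\ \frac{n(n+L)}{L}+n^2\mathcal E . \tag{3.7}$$

### 3.2 The Casimir estimate

Now let $\psi$ be primary. In Appendix A we show that $\sum_{x<y}\langle\mathcal C_{xy}\rangle\gtrsim n(n+L)$. To bound this sum from above we telescope in $y$:

$$\sum_{x<y}\mathcal C_{xy}=\sum_{z=1}^{L-1}(L-z)\,(\mathcal C_{z,z+1}+O_z),\qquad O_z=\sum_{x<z}(\mathcal C_{x,z+1}-\mathcal C_{xz}). \tag{3.8}$$

Since $\mathcal C_{z,z+1}\le n(n+1)(1-\Pi_z)$, the first term contributes $\lesssim Ln^2\mathcal E$.

For the second term, note that the $u$ part of $E_{xy}$ is a raising operator for a spin of at most $(N_x+N_y)/2$. Its modulus squared is therefore at most $N_y(N_x+1)$. The same holds for the $v$ part with $x$ and $y$ exchanged. So $\mathcal C_{xy}\le4N_xN_y+2N_x+2N_y$, and

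$$\sum_{x<z}(\mathcal C_{x,z+1}+\mathcal C_{xz})\le4\,\omega(s_z),\qquad\omega(s)=(n+L)s+n . \tag{3.9}$$

The $\mathcal C_{xy}$ are positive. Hence the block of $O_z$ between the eigenspaces $s_z=s$ and $s_z=s'$ has norm at most $4\sqrt{\omega(s)\omega(s')}$. This block vanishes unless $|s-s'|\le1$. In that case, treating $s'=0$ and $s'\ge1$ separately,

$$\sqrt{\omega(s)\omega(s')}\ \lesssim\ (n+L)s'+\sqrt{n(n+L)} .$$

The operator $O_z$ anticommutes with $P_z$, while $s_z$ commutes with it. Thus (3.2) gives

$$|\langle O_z\rangle|\ \lesssim\ \|\psi_z^-\|\Big[(n+L)\|s_z\psi\|+\sqrt{n(n+L)}\Big]. \tag{3.10}$$

All occupation number factors now act on $\psi$, where (3.7) controls them. This is the step that overcomes the unboundedness of the Casimir.

Summing over $z$, with $\sum_z\|\psi_z^-\|^2\le\mathcal E$, we arrive at

$$n(n+L)\ \lesssim\ Ln^2\mathcal E+L(n+L)\sqrt{\mathcal E\Big(\frac{n(n+L)}L+n^2\mathcal E\Big)} . \tag{3.11}$$

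Put $X=\mathcal EL(n+L)/n$. Then (3.11) implies $1\lesssim X+\sqrt{X(1+X)}$, so $X\gtrsim1$. This proves Theorem 1. ∎

## 4 Matching of the spectra

In this section we compare the two spectra state by state. A *class* is specified by the total occupation number of each oscillator $u^I$ and $v^{I'}$. At given $L$, it fixes the magnon number and the Cartan charges.

Let $\mathcal N_{\rm g}(t)$ count the primaries in a class with $H\le t$, translation invariant if the chain is closed. Let $\mathcal N_{\rm s}(t)$ count the string states in the same class that have $e\le t$ and no zero mode quanta.

**Theorem 2.** *If $\epsilon=L^{3/2}t\le\kappa$, then in every class, for the closed and for the open chain,*

$$\mathcal N_{\rm g}(t)\le\mathcal N_{\rm s}\big(t(1+C\epsilon)\big),\qquad \mathcal N_{\rm s}(t)\le\mathcal N_{\rm g}\big(t(1+C\epsilon^2)\big). \tag{4.1}$$

Thus the ordered eigenvalues agree up to a relative error $O(\ell_{\rm s}/\sqrt L)$ at string level $\ell_{\rm s}=\sum_k k^2n_k\le\kappa\sqrt L$. For $\ell_{\rm s}\le\kappa L^{1/4}$ the gauge theory levels form separated clusters with exactly the string degeneracies.

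The case $n=0$ is trivial, so let $n\ge1$, and set $W=L^2t$. If a state counted on the left of either inequality exists, then

$$1\le n\lesssim W,\qquad W^2/L=\epsilon^2 . \tag{4.2}$$

For string states this is clear. For primaries it follows from Theorem 1.

Let $Q$ project on the configurations with all $N_x\le1$. We identify the range of $Q$ in the two Hilbert spaces through $\xi^\dagger_{x,m}\leftrightarrow K^\dagger_{x,m}$. On this range $K_m$ equals $\Xi_m=\sum_x\xi_{x,m}$. For $O=K_m$ or $O=\Xi_m$, and $\chi$ with $n$ magnons,

$$\|QO(1-Q)\chi\|^2\le4n\,\|(1-Q)\chi\|^2 . \tag{4.3}$$

Indeed, only the components of $\chi$ with one doubly occupied site, and no other multiple occupancy, contribute. They are mutually orthogonal. The annihilator must act on that site, where its norm is at most 2. Each final configuration is reached from at most $n-1$ of these components, so (4.3) follows from the Cauchy-Schwarz inequality.

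### 4.1 From operators to string states

Let $\psi$ be a unit primary in the spectral subspace $H\le t$, and regard $f=Q\psi$ as a state of the free oscillators. By (3.3) and (4.2) we have $M+G\lesssim\epsilon^2$. Therefore

$$\|f\|^2\ge1-C\epsilon^2 .$$

Since $K_m\psi=0$, we have $\Xi_mf=-QK_m(1-Q)\psi$. So (4.3) bounds the number of zero mode quanta:

$$\langle f|n_0|f\rangle=\frac1L\sum_m\|\Xi_mf\|^2\lesssim\epsilon^2 . \tag{4.4}$$

For $x\ne y$, the operator $\sum_m(\xi_{x,m}-\xi_{y,m})^\dagger(\xi_{x,m}-\xi_{y,m})$ preserves $N_x+N_y$. It equals $1-P_{xy}$ when this number is one. It has expectation value 2 when $N_x=N_y=1$. As $Q$ commutes with $P_{xy}$,

$$\sum_m\|(\xi_{x,m}-\xi_{y,m})f\|^2\le\langle\psi|1-P_{xy}|\psi\rangle+2g(x,y). \tag{4.5}$$

Map $\mathbb Z_{L'}$ onto the chain, by the identity in the closed case and by identifying $w$ with $2L+1-w$ in the open case. Every site and every bond is covered $L'/L$ times. Sum (4.5) over the images of the pairs $(w,w+r)$, omitting those whose images coincide. The left side is diagonal in the modes. With (2.5) we obtain

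$$\sum_k(1-\cos p_kr)\,\langle f|n_k|f\rangle\le r^2t+G . \tag{4.6}$$

Now sum over $1\le r\le R=\lfloor L^{3/4}\rfloor$, and define

$$\sigma(p)=\frac{\sum_{r=1}^R(1-\cos pr)}{\sum_{r=1}^Rr^2},\qquad T=\sum_k\sigma(p_k)\,n_k+\frac{n_0}{R^2},$$

where $k$ runs over the lattice modes. From (4.4) and (4.6),

$$\langle f|T|f\rangle\le t+C\epsilon^2R^{-2}\le t(1+C\epsilon). \tag{4.7}$$

The map $\psi\mapsto f$ preserves the class and commutes with translations. By the min-max principle, $T$ has at least $\mathcal N_{\rm g}(t)$ eigenvalues below $t(1+C\epsilon)$ in this class, with the same translation condition.

It remains to compare $T$ with $e$. We have

$$\sigma(p)\ge\frac{p^2}2\Big(1-\frac{p^2R^2}{12}\Big),\qquad\text{and}\qquad\sigma(p)\gtrsim R^{-2}\ \text{ for }\ R^{-1}\le|p|\le\pi .$$

The first bound is Taylor's formula. For $R^{-1}\le|p|\le\pi/R$ the second follows from $1-\cos pr\ge2(pr/\pi)^2$. For $|p|\ge\pi/R$ it follows from

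$$\sum_{r=1}^R(1-\cos pr)=R+\frac12-\frac{\sin(R+\frac12)p}{2\sin(p/2)}\ge\frac R2 .$$

Since $t\le\kappa R^{-2}$, the eigenstates just found contain only modes with $0<|p|<1/R$. These modes then obey $p^2R^2\lesssim tR^2\le\epsilon$. Hence $e\le T(1+C\epsilon)$ on these states, which proves the first inequality in (4.1).

### 4.2 From string states to operators

Let $\mathcal S$ be the span of all free states with $e\le t$ and no zero mode quanta, with no further condition. Following Dyson [18], we define $\Phi$ by replacing each $\xi^\dagger_{x,m}$ with $K^\dagger_{x,m}$. It preserves every $N_x$, and it is the identity on the range of $Q$.

On a site with $N$ quanta, $\Phi$ is $\sqrt{N!}$ times an orthogonal projection, namely the separate graded symmetrization of the $u$ and $v$ indices. Thus

$$\|\Phi F\|^2\le\Big\langle F\Big|\prod_xN_x!\Big|F\Big\rangle . \tag{4.8}$$

The mode functions are bounded by $\sqrt{2/L}$, and $\sum_k k^2n_k\lesssim W$ on $\mathcal S$. The Cauchy-Schwarz inequality with weights $k^2$ gives, for $F\in\mathcal S$,

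$$\sum_m\|\xi_{x,m}F\|^2\le\theta\|F\|^2,\qquad\theta\lesssim W/L .$$

Annihilation operators preserve $\mathcal S$, so this can be iterated. With $(N)_r=N(N-1)\cdots(N-r+1)$,

$$\Big\langle F\Big|\prod_x(N_x)_{r_x}\Big|F\Big\rangle\le\theta^{\sum_xr_x}\|F\|^2 . \tag{4.9}$$

By (4.2), both $\theta$ and $L\theta^2$ are $O(\epsilon^2)$. Put $w_x=1+\sum_{r\ge2}(N_x)_r$, so that $N_x!\le w_x$. By (4.9), $\prod_xw_x$ has expectation value $1+O(\epsilon^2)$. On the range of $1-Q$ we have $1\le\prod_xN_x!\le\prod_xw_x-1$. Therefore

$$\|(1-Q)F\|^2+\|(1-Q)\Phi F\|^2\lesssim\epsilon^2\|F\|^2 . \tag{4.10}$$

To estimate the energy on the bond $z$, let $d_m=(\xi_{z,m}-\xi_{z+1,m})/\sqrt2$. The component of $F$ without $d$ quanta involves this bond only through $\xi^\dagger_{z,m}+\xi^\dagger_{z+1,m}$. Its image under $\Phi$ is $U(2)$ invariant, so $h_z$ annihilates it. On the remaining component we use $h_z\le s_z$, $N_z!\,N_{z+1}!\le s_z!$ and $1\le\sum_md_m^\dagger d_m$. This gives

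$$\langle\Phi F|h_z|\Phi F\rangle\le\sum_m\Big\langle d_mF\Big|(s_z+1)\,(s_z+1)!\prod_{x\ne z,z+1}w_x\Big|d_mF\Big\rangle . \tag{4.11}$$

Now $(s+1)(s+1)!\le\sum_{r\ge0}4^r(s)_r$. The vector $d_mF$ lies in $\mathcal S$, and in (4.9) a factor $(s_z)_r$ contributes at most $(2\theta)^r$. So the right side of (4.11) is at most $(1+C\epsilon^2)\sum_m\|d_mF\|^2$. Summing over the bonds,

$$\langle\Phi F|H|\Phi F\rangle\le(1+C\epsilon^2)\sum_k(1-\cos p_k)\langle F|n_k|F\rangle\le t(1+C\epsilon^2)\|F\|^2 . \tag{4.12}$$

Finally we project on the primaries. Let $F$ have $n$ magnons. Since $\Xi_mF=0$, we have $K_mQF=-Q\,\Xi_m(1-Q)F$. By (4.3) and (4.10),

$$\sum_m\|K_mQF\|^2\lesssim n\epsilon^2\|F\|^2 .$$

In Appendix A we show that $\sum_mK_m^\dagger K_m\ge L-2n^2$ on the orthogonal complement of $\mathcal P_n$, and here $2n^2\le L/2$. Together with (4.10), this shows that the non-primary part of $\Phi F$ has squared norm $O(\epsilon^2)\|F\|^2$.

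The primary part therefore has squared norm at least $(1-C\epsilon^2)\|F\|^2$. It still obeys (4.12), because the projection commutes with $H\ge0$. All these maps preserve the class and commute with translations. The min-max principle gives the second inequality in (4.1), and Theorem 2 is proved. ∎

### 4.3 The "flat directions" regime

The operators described by a Penrose limit with flat directions are far from primary. In the two flat directions limit of [5], for example, $J_1\simeq J_2\simeq J/4$ and $J_3\simeq J/2$, where $J=J_1+J_2+J_3$. We now extend the matching to such charges.

**Corollary.** *Fix $L$ and a class with $J_1\ge C\sqrt L$, where $J_1$ is the R-charge carried by $Z$. Then (4.1) holds with $\mathcal N_{\rm g}$ counting all single-trace operators in the class, and $\mathcal N_{\rm s}$ counting all level-matched string states in the class, zero modes included. No bound on the spins $S_1,S_2$ is needed.*

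To see this, let $F_u$ and $F_v$ be the numbers of fermionic $u$ and $v$ quanta, so that $J_1=L-\frac12(F_u+F_v)$. Only the fermionic $K_m^\dagger$ change $F_u-F_v$, and each can act only once. So every descendant of $\mathcal P_n$ has $|F_u-F_v|\le n+c$.

The relevant primaries have $n\lesssim\sqrt L$. The hypothesis on $J_1$ then gives $F_u+A_0+n\le L$. In Appendix A we show that under this condition the monomials in $K_m^\dagger$, acting on a basis of primaries, are linearly independent. They are thus in one-to-one correspondence with the monomials in the string zero modes. Neither kind of monomial changes the energy, so summing (4.1) over the classes of primaries proves the Corollary. ∎

The occupation numbers of the bosonic zero modes are adjusted to produce the given charges. They play the role of the momenta along the flat directions.

In the $SU(2|3)$ and $SU(1,2|3)$ sectors one may also use $J$ in place of $L$, as is done in [5]. There $J=L+\frac12(F_v-F_u)$ and $L\le D_0=J+S_1+S_2$. Suppose that $S_1+S_2\lesssim J$ and $H\le\kappa J^{-3/2}$. Theorem 1 then forces $n\lesssim J^2H$, and so $L=J+O(1+J^2H)$. No other length contributes, and replacing $L$ by $J$ in (2.6) stays within the error of (4.1).

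## 5 The Hagedorn temperature

In this section we show that the matching also controls the thermal trace. The division into boxes and the energy cutoff follow the scheme of [9, 10]. The inputs that extend it to our chains are Theorems 1 and 2.

Let $D'=D_0-L$. Let $Z_L(\beta,\gamma)$ be the trace of $e^{-\beta H-\gamma D'}$ over single-trace operators of length $L$, and define the pressure

$$\mathfrak p(\beta,\gamma)=\limsup_{L\to\infty}L^{-1}\log Z_L(\beta,\gamma).$$

The pressure of the string oscillators is

$$\mathfrak p_0(\beta,\gamma)=\frac1{\sqrt{2\pi\beta}}\Big[a\,\zeta(\tfrac32)+b\,{\rm Li}_{3/2}(e^{-\gamma})-c\,{\rm Li}_{3/2}(-e^{-\gamma/2})\Big]. \tag{5.1}$$

The decoupled theory has Hamiltonian $D_0+\tilde\lambda D_2$, where $\tilde\lambda$ is the rescaled coupling of [4]. Its Hagedorn temperature $\tilde T_H$ is the value of $1/\tilde\beta$ above which the single-trace partition function $\sum_Le^{-\tilde\beta L}Z_L(\tilde\beta\tilde\lambda,\tilde\beta)$ diverges.

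**Theorem 3.** *As $\beta\to\infty$, uniformly for $\gamma\ge1/\beta$,*

$$\mathfrak p(\beta,\gamma)=\mathfrak p_0(\beta,\gamma)+O\big(\beta^{-4/7}\log^{3/2}\beta\big). \tag{5.2}$$

*In each of the nine sectors, as $\tilde\lambda\to\infty$,*

$$\tilde T_H=\frac{(2\pi\tilde\lambda)^{1/3}}{\big[\zeta(\tfrac32)\big(a+b+(1-\tfrac1{\sqrt2})c\big)\big]^{2/3}}\Big(1+O\big(\tilde\lambda^{-1/21}\log^{3/2}\tilde\lambda\big)\Big). \tag{5.3}$$

We use boxes of length $\ell$ and an energy cutoff $t$, with

$$\ell=\lfloor\beta^{4/7}\rfloor,\qquad t=C_1\beta^{-13/14}\log^{3/2}\beta,\qquad\epsilon=\ell^{3/2}t\lesssim\beta^{-1/14}\log^{3/2}\beta ,$$

where $C_1$ is a large constant. Let $z^{\rm free}(\beta,\gamma)$ be the partition function of the free modes $p=\pi k/\ell$ with $k\ge1$. Comparing the monotone sum over $k$ with its integral gives

$$\ell\,\mathfrak p_0-C\log\beta\le\log z^{\rm free}\le\ell\,\mathfrak p_0 . \tag{5.4}$$

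### 5.1 Upper bound on the pressure

Let $z_l(\beta,\gamma)$ be the full trace for the open chain of length $l$. Dropping positive bond terms gives $Z_L\le z_L$ and $z_{l+l'}\le z_lz_{l'}$. Hence $\mathfrak p\le\ell^{-1}\log z_\ell$.

For a scalar flavor $(K_m^\dagger)^{l+1}=0$, and for a fermionic flavor $(K_m^\dagger)^2=0$. So, for $l\le\beta$, the full trace exceeds the trace over primaries by at most the factor

$$(l+1)^a(1-e^{-\gamma})^{-b}\,2^c\le\beta^C . \tag{5.5}$$

We first need a rough bound. There are at most $(Cl)^n$ states with $n$ magnons, and ${\rm Tr}\,e^{-\gamma D'}\le\beta^{Cl}$. We use the first estimate for $n\le l$ and the second for $n>l$. Theorem 1 then gives

$$z_l(\beta/2,\gamma)\le\beta^C\Big[\sum_{n\le l}\big(Cl\,e^{-\kappa_0\beta/(4l^2)}\big)^n+e^{-\kappa_0\beta/(4l)}\beta^{Cl}\Big].$$

The bracket is at most 3 for $l\le\kappa\sqrt{\beta/\log\beta}$. Cutting the box $\ell$ into pieces of this size, we find

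$$\log z_\ell(\beta/2,\gamma)\lesssim\beta^{1/14}\log^{3/2}\beta .$$

For $C_1$ large enough, the states with $H>t$ thus contribute at most $e^{-\beta t/2}z_\ell(\beta/2,\gamma)\le1$ to $z_\ell(\beta,\gamma)$. To the remaining states we apply (5.5) and the first inequality in (4.1), noting that $D'$ is constant on each class:

$$z_\ell(\beta,\gamma)\le1+\beta^C\,z^{\rm free}\big(\beta(1-C\epsilon),\gamma\big).$$

With (5.4), this is the upper bound in (5.2).

### 5.2 Lower bound on the pressure

Consider a box with sites $0,\dots,\ell$. Let $z^D$ be the partition function of $H$ compressed to the states with $N_0=N_\ell=0$. The derivation of (4.10) and (4.12) applies unchanged to the modes $\sqrt{2/\ell}\,\sin(\pi kx/\ell)$, and no projection on primaries is needed. By the min-max principle,

$$z^D\ge\sum_{e\le t}e^{-\beta(1+C\epsilon^2)e-\gamma D'} .$$

The terms with $e>t$ would add at most $e^{-\beta t/2}z^{\rm free}(\beta/2,0)\le\frac12$, while the complete sum is at least 1. So (5.4) gives

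$$\ell^{-1}\log z^D\ge\mathfrak p_0-C\beta^{-4/7}\log^{3/2}\beta . \tag{5.6}$$

We still have to join the boxes into single-trace operators. Take $L\equiv1\pmod\ell$, with $L$ large. Let $\mathcal K$ be the subspace in which the sites $1,\dots,3\ell$ each hold one magnon of a fixed flavor, and the sites $3\ell+1,4\ell+1,\dots,L$ are empty. The compression of $H$ to $\mathcal K$ is a sum of $(L-1)/\ell-3$ independent box Hamiltonians, plus a constant that does not depend on $L$.

Any configuration of $\mathcal K$ differs at two non-adjacent sites from any configuration of $\mathcal K$ shifted by $r\ne0$:

- For $0<r\le2\ell$, these are the sites $r$ and $3\ell+1$. The case $-2\ell\le r<0$ is symmetric.
- For every other shift, the shifted occupied block covers two of the sites required to be empty.

The translates of $\mathcal K$ are therefore orthogonal, and $H$ has no matrix elements between them. The normalized sum over translations embeds $\mathcal K$ isometrically into the single-trace operators, and it preserves the quadratic forms of $H$ and $D'$. Hence $\mathfrak p\ge\ell^{-1}\log z^D$, and (5.6) completes the proof of (5.2).

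### 5.3 The critical temperature

The single-trace partition function converges if $\tilde\beta>\mathfrak p(\tilde\beta\tilde\lambda,\tilde\beta)$, and it diverges if the opposite strict inequality holds. Its terms decrease with $\tilde\beta$.

Take $\tilde\beta$ of order $\tilde\lambda^{-1/3}$. Then $\beta=\tilde\beta\tilde\lambda$ is of order $\tilde\lambda^{2/3}$, and $\gamma=\tilde\beta\ge1/\beta$. Setting $\gamma=0$ in (5.1) causes a relative error $O(\sqrt\gamma)=O(\tilde\lambda^{-1/6})$. So (5.2) becomes

$$\mathfrak p=\frac{\zeta(\frac32)\big(a+b+(1-\frac1{\sqrt2})c\big)}{\sqrt{2\pi\tilde\beta\tilde\lambda}}\Big(1+O\big(\tilde\lambda^{-1/21}\log^{3/2}\tilde\lambda\big)\Big).$$

Comparing this with $\tilde\beta$ gives (5.3). ∎

The leading term of (5.3) is the Hagedorn temperature of the string spectrum (2.6), for which $\mathfrak p$ is replaced by $\mathfrak p_0$.

## Appendix A: Oscillators and $U(L)$ representations

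Let $\mathsf A$ and $\mathsf B$ be the graded spaces labeled by $I$ and $I'$, and let $V=\mathbb C^L$. We write $S_\mu$ for the graded Schur functor and $l(\mu)$ for the number of rows of $\mu$.

We use Howe duality [19] in the following form. Before the site constraints are imposed, the joint kernel of the $K_m$ in the oscillator Fock space is

$$\bigoplus_{l(\mu)+l(\nu)\le L}V_{[\mu,\nu]}\otimes S_\mu\mathsf A\otimes S_\nu\mathsf B . \tag{A.1}$$

Here $V_{[\mu,\nu]}$ is the irreducible $U(L)$ representation with highest weight $\Lambda=(\mu_1,\mu_2,\dots,0,\dots,-\nu_2,-\nu_1)$. Also $S_\mu\mathsf A\ne0$ if and only if $\mu_{A_0+1}\le A_1$. The space $\mathcal P_n$ is the zero weight part of the terms with $|\mu|=|\nu|=n$.

### The Hamiltonian

Beisert [14] showed that the two-site space of the full theory is a sum of irreducible modules labeled by $j\ge0$, on which the Hamiltonian density equals $h(j)$. Module $j$ contains the $SU(1,1)_b$ primary with $j$ derivatives. By (A.1) with $L=2$ and $\mu=\nu=(j)$, this state has $SU(2)$ spin $j$.

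Since $\mathcal C_{12}$ commutes with the symmetry algebra, it equals $j(j+1)$ on the whole module. This gives (2.3), and each sector is obtained by leaving some oscillators empty. An equivalent description by $U(2)$ rotations is given in [15].

### The Casimir

The Casimir $\mathcal C=\sum_{x,y}E_{xy}E_{yx}$ equals $2\sum_{x<y}\mathcal C_{xy}$ on $\mathcal H_L$. On $V_{[\mu,\nu]}$ its value is $\sum_i\Lambda_i^2+\sum_{i<j}(\Lambda_i-\Lambda_j)$. Since $\sum_j\Lambda_j=0$,

$$\sum_{i<j}(\Lambda_i-\Lambda_j)=\frac12\sum_{i,j}|\Lambda_i-\Lambda_j|\ge\frac L2\sum_i|\Lambda_i|=nL .$$

So $\mathcal C\ge\mu_1^2+nL$. The condition on $\mu$ gives $n\le A_0\mu_1+A_1L$, and hence $n^2\le A_0^2\mu_1^2+2A_1nL$. Therefore $\mathcal C\gtrsim n(n+L)$ on $\mathcal P_n$, as used in Section 3.2.

Expanding $\mathcal C$ with (2.2), we find on the states with $n$ magnons

$$\tfrac12\mathcal C=nL+\mathcal T-\sum_mK_m^\dagger K_m . \tag{A.2}$$

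Here $\mathcal T$ is the sum of the transpositions of site labels over all pairs of $u$ quanta and all pairs of $v$ quanta, so $\|\mathcal T\|\le n^2$.

The orthogonal complement of $\mathcal P_n$ is spanned by descendants of the spaces $\mathcal P_{n'}$ with $n'<n$. Applying (A.2) to those primaries gives $\frac12\mathcal C\le(n-1)L+n^2$ on this complement. Applying it again gives $\sum_mK_m^\dagger K_m\ge L-2n^2$ there, as used in Section 4.2.

### Descendants

Monomials in the $K_m^\dagger$ map ${\rm Sym}(\mathsf A\otimes\mathsf B)\otimes V_{[\mu,\nu]}\otimes S_\mu\mathsf A\otimes S_\nu\mathsf B$ onto the $V_{[\mu,\nu]}$ isotypic part of the Fock space. Both spaces are completely reducible under $gl(\mathsf A)\oplus gl(\mathsf B)$. We compare the multiplicities of $V_{[\mu,\nu]}\otimes S_{\mu'}\mathsf A\otimes S_{\nu'}\mathsf B$ in them.

In the domain, the Cauchy identity gives $\sum_\rho c^{\mu'}_{\mu\rho}c^{\nu'}_{\nu\rho}$, in terms of Littlewood-Richardson coefficients.

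In the image, we need the multiplicity of $V_{[\mu,\nu]}$ in $S_{\mu'}V\otimes S_{\nu'}\bar V$ (compare [20]). Shift the weights $\mu'$ and $\Lambda$ by $\nu_1$ in all $L$ rows. The multiplicity is then the coefficient of $s_{\nu'}$ in the skew Schur function of the two shifted shapes. If $l(\mu')+l(\nu)\le L$, this skew shape consists of $\mu'/\mu$ and a rotated copy of $\nu$, which share no row or column. Its Schur function is $s_{\mu'/\mu}\,s_\nu$, so the coefficient is again $\sum_\rho c^{\mu'}_{\mu\rho}c^{\nu'}_{\nu\rho}$.

The kernel of the map therefore contains only representations with $l(\mu')>L-n$. The first column of $\mu'$ can carry at most $A_0$ bosonic indices, so all weights of these representations have $F_u>L-n-A_0$. Different pairs $(\mu,\nu)$ belong to inequivalent $U(L)$ representations. Hence the descendants are linearly independent when $F_u+A_0+n\le L$, as used in Section 4.3.

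## References

[1] J. M. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.

[2] D. Berenstein, J. M. Maldacena and H. Nastase, *Strings in flat space and pp waves from N=4 super Yang Mills*, hep-th/0202021.

[3] T. Harmark and M. Orselli, *Matching the Hagedorn temperature in AdS/CFT*, hep-th/0608115.

[4] T. Harmark, K. R. Kristjánsson and M. Orselli, *Decoupling limits of N=4 super Yang-Mills on R×S³*, arXiv:0707.1621.

[5] G. Grignani, T. Harmark, A. Marini and M. Orselli, *New Penrose limits and AdS/CFT*, arXiv:0912.5522.

[6] T. Harmark, J. Hartong, N. A. Obers and G. Oling, *Spin Matrix theory string backgrounds and Penrose limits of AdS/CFT*, arXiv:2011.02539.

[7] T. Harmark and M. Wilhelm, *Solving the Hagedorn temperature of AdS₅/CFT₄ via the quantum spectral curve: chemical potentials and deformations*, JHEP 07 (2022) 136.

[8] F. Bigazzi, T. Canneti, F. Castellani and A. L. Cotrone, *Hagedorn temperature from holography: rotating and charged systems*, arXiv:2608.24706.

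[9] M. Napiórkowski and R. Seiringer, *Free energy asymptotics of the quantum Heisenberg spin chain*, arXiv:1912.01967.

[10] M. Correggi, A. Giuliani and R. Seiringer, *Validity of the spin-wave approximation for the free energy of the Heisenberg ferromagnet*, arXiv:1312.7873.

[11] S. Kim, M. Quattropani and F. Sau, *Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs*, arXiv:2505.02400.

[12] G. Alon and D. Puder, *Aldous-type spectral gaps in unitary groups*, arXiv:2603.00353.

[13] P. Caputo, M. Quattropani and F. Sau, *Aldous' spectral gap phenomena in stochastic exchange models*, arXiv:2609.10450.

[14] N. Beisert, *The complete one-loop dilatation operator of N=4 super Yang-Mills theory*, hep-th/0307015.

[15] B. I. Zwiebel, *From scattering amplitudes to the dilatation generator in N=4 SYM*, arXiv:1111.0083.

[16] P. Caputo, T. M. Liggett and T. Richthammer, *Proof of Aldous' spectral gap conjecture*, J. Amer. Math. Soc. 23 (2010) 831.

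[17] J. P. Chen, *The moving particle lemma for the exclusion process on a weighted graph*, Electron. Commun. Probab. 22 (2017).

[18] F. J. Dyson, *General theory of spin-wave interactions*, Phys. Rev. 102 (1956) 1217.

[19] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989) 539; S.-J. Cheng, N. Lam and R. B. Zhang, *Character formula for infinite dimensional unitarizable modules of the general linear superalgebra*, math/0301183.

[20] K. Koike, *On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters*, Adv. Math. 74 (1989) 57.
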